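\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{quoted}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\title{Two-bridge links and knots of depth greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brittenham's theorem that infinitely many hyperbolic
knot exteriors admit no depth one foliation. The examples are obtained by
twisting the unknot. Each has a unique minimal genus Seifert surface, which is
free and of genus one.
\end{abstract}

\maketitle

\section{Introduction}

By work of Gabai \cite{Ga}, a minimal genus Seifert surface for a knot $K$ is
a leaf of a taut finite depth foliation of the exterior $X(K)$. By work of
Thurston \cite{Th1}, no Seifert surface of larger genus is a leaf of a taut
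foliation. When $K$ is not fibered, the simplest possibility is a foliation of
\emph{depth one}, in which the non-compact leaves accumulate only on compact
leaves. Our foliations are taut, transversely oriented, and transverse to
$\partial X(K)$. As in \cite{Br3}, a depth one foliation of $X(K)$ is understood
to have a Seifert surface as its only compact leaf. We show in \S5 that allowing
several such leaves makes no difference.

Cantwell and Conlon \cite{CC1} found satellite knots which require large depth,
and asked whether depth one suffices for hyperbolic knots. Kobayashi \cite{Ko}
gave one counterexample. Brittenham \cite[Theorem 7]{Br3} then proved that there
are infinitely many. Each of his knots has a unique minimal genus Seifert
surface, which has genus one and is \emph{free}, meaning that its exterior is a
handlebody. He twists a non-trivial two-bridge knot and controls the resulting
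words in a free group by train tracks. He excludes depth one by computing
Bieri--Neumann--Strebel invariants, and a second surface by a further analysis
of words. Hyperbolicity comes from a study of tori in an auxiliary link
complement, followed by the hyperbolic Dehn surgery theorem.

In this paper we give a short proof of this theorem, including the statement
about Seifert surfaces. We use Brittenham's twisting construction
\cite{Br1,Br2,Br3}, but we start from the \emph{unknot}, spanned by a
compressible punctured torus with exterior $H$. This has two consequences for
the knot $K_n\subset\partial H$ obtained by $n$ twists. First, its lifts to any
abelian cover of $H$ are divisible by $n$ in homology. That rules out depth one,
and also tells infinitely many of the knots apart. Second, adding a 2-handle to
$H$ along $K_n$ gives the exterior $M_n$ of a hyperbolic two-bridge link. That
rules out essential annuli in $H$ missing $K_n$, from which both uniqueness and
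hyperbolicity follow. No word in a free group has to be computed.

The 2-handle addition was brought into this subject, as a test for depth one, by
Cantwell and Conlon \cite{CC2}. The use of \cite{ST} and of a boundary
compression in \S3 follows \cite{Br3}. Valdez-S\'anchez \cite[\S2]{VS} has shown
that hyperbolicity of the 2-handle addition excludes a second genus one surface
in $H$, and close relatives of Lemma~\ref{annuli} appear there as well; we prove
what we need directly. Our contribution is the choice of examples and the
divisibility argument.

\section{The construction}

Write $S^3=V_0\cup(T^2\times I)\cup V_1$, where $I=[0,1]$ and the $V_i$ are
solid tori. Let $x,y\subset T^2$ be the two standard loops, meeting once, so
that $c_0=x\times\{0\}$ is a longitude of $V_0$ and $c_1=y\times\{1\}$ is a
longitude of $V_1$. Choose a disk $D\subset T^2$ missing $x\cup y$, and put
\[
P=T^2\setminus\operatorname{int}D,\qquad N=P\times I,\qquad
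H=V_0\cup(D\times I)\cup V_1 .
\]
Then $N$ and $H$ are genus two handlebodies with a common boundary $\Sigma$. The
punctured torus $F_0=P\times\{\frac12\}$ spans an unknot $K_0\subset\Sigma$,
which bounds the disk $D\times\{\frac12\}$ in $H$.

Let $\xi$ be a proper arc in $P$ which crosses $x$ once and misses $y$. The
loops $c_0$ and $\partial(\xi\times I)$ meet once, so a regular neighborhood of
their union in $\Sigma$ is a punctured torus. Let $\gamma$ be its boundary. Then
$\gamma$ separates $c_0$ from $c_1$ and meets $K_0$ in four points. It bounds a
disk in $N$, made of two copies of $\xi\times I$ and a band along $c_0$. The
Dehn twist $\tau$ along $\gamma$ therefore extends to a homeomorphism of $N$.
For $n\ge1$ we set
\[
K_n=\tau^n(K_0),\qquad F_n=\tau^n(F_0).
\]
Since $N$ is a product neighborhood of $F_n$, this is a free genus one Seifert
surface for $K_n$, with exterior $H$. Let $M_n$ be the result of attaching a
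2-handle to $H$ along $K_n$.

To identify $M_n$ we recall some classical facts; see \cite[\S2.2]{FM} and
\cite[Chapter 12]{BZ}. The simple loops in a four-holed sphere which separate
the holes into two pairs are classified by their slopes $p/q$, that is, by
primitive vectors $\pm(p,q)$. Two such loops $u,v$ have geometric intersection
number $2|\det(u,v)|$, and they pair the holes in the same way exactly when
$u\equiv v\pmod 2$. A Dehn twist along $v$ acts by
$u\mapsto u\pm2\det(u,v)\,v$, the sign depending on its direction. In the
rational tangle of slope $p/q$, the loop of slope $p/q$ bounds a disk separating
the two strings. For $q\ge 2$, the union of the tangles of slopes $1/0$ and
$p/q$ is the two-bridge link of slope $p/q$, whose double branched cover is the
lens space $L(q,p)$. Unless $p\equiv\pm1\pmod q$ it is not a torus link, and so
it is hyperbolic, by Menasco \cite{Me}.

\begin{lemma}\label{link}
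For one choice of the direction of $\tau$, which we fix, $M_n$ is the exterior
of the two-bridge link of slope $(4n+1)/(8n)$. In particular, $M_n$ is
hyperbolic for every $n\ge1$.
\end{lemma}

\begin{proof}
Attaching 2-handles to $H$ along $c_0$ and $c_1$ gives a ball, in which the
cocores are unknotted arcs separated by $D\times\{\frac12\}$. So $H$ is the
exterior of a rational tangle. Its four-holed sphere is $\Sigma$ cut along
$c_0\cup c_1$, and its slope is that of $K_0$, which we take to be $1/0$.

Let $\gamma$ have slope $p/q$, with $q\ge0$. Then $q$ is even, because $\gamma$
and $K_0$ both separate $c_0$ from $c_1$. Also $2q\le|\gamma\cap K_0|=4$.
Finally $q\ne0$, because $\gamma$ is null-homotopic in $N$ and $K_0$ is not. So
$q=2$, and after adding an integer to all slopes we may take $p=1$. For the
appropriate direction of twisting, $K_n$ is then
\[
(1,0)+4n\,(1,2)=(4n+1,\,8n).
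\]
The link exterior is the union of $H$ and the exterior of the tangle of this
slope. The latter consists of a 2-handle attached along $K_n$ and two collars
(annulus)$\times I$, so the union is $M_n$. It is hyperbolic since
$1<4n+1<8n-1$.
\end{proof}

\section{Depth greater than one}

We begin with the effect of twisting on homology.

\begin{lemma}\label{div}
Let $\widetilde H\to H$ be a regular cover with abelian deck group. Then every
lift of $K_n$ is a loop whose class in $H_1(\widetilde H;\Z)$ is divisible by
$n$.
\end{lemma}

\begin{proof}
Since $\gamma$ separates $\Sigma$, it is null-homologous, and its lifts are
loops. Up to homotopy, $K_n$ is obtained from $K_0$ by inserting $\gamma^{\pm n}$
at each of the four points of $K_0\cap\gamma$. So a lift of $K_n$ is a loop,
homologous to a lift of $K_0$ plus $n$ times a signed sum of four lifts of
$\gamma$. The lift of $K_0$ bounds a disk.
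\end{proof}

We combine this with the standard description of the non-compact leaves of a
depth one foliation.

\begin{quoted}[{see \cite[\S1]{CC3} or \cite{Al}}]
Suppose that a compact connected sutured manifold has a depth one foliation
whose compact leaves are exactly the components of its tangential boundary. Then
the complement of these leaves is a fiber bundle over the circle, whose fibers
are the non-compact leaves.
\end{quoted}

Suppose that $F_n$ is the only compact leaf of a depth one foliation of
$X(K_n)$. Cutting along $F_n$ gives $H$, and the complement of the compact
leaves becomes $U=\operatorname{int}H\cup Q$, where $Q\subset\Sigma$ is an open
annulus with core $K_n$. Note that $\partial U=Q$, and that the inclusion of $U$
in $H$ is a homotopy equivalence. By the theorem, $U$ has an infinite cyclic
cover $\widetilde U\cong L\times\R$, where $L$ is a leaf.

Since $K_n$ lifts to loops, $\partial L\times\R=\partial\widetilde U$ consists
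of infinitely many copies of $Q$. So $\partial L$ consists of infinitely many
circles, each homotopic to a lift of $K_n$. Join two of them by a proper arc in
the connected orientable surface $L$. Algebraic intersection with this arc is a
homomorphism $H_1(\widetilde U)=H_1(L)\to\Z$ which takes the value $\pm1$ on a
lift of $K_n$. Lemma~\ref{div} now forces $n=1$. We have proved:

\begin{proposition}\label{depth}
For $n\ge2$, no depth one foliation of $X(K_n)$ has $F_n$ as its only compact
leaf. \qed
\end{proposition}

\section{Unique genus one Seifert surface}

Fix $n\ge1$ and write $K,F,M$ for $K_n,F_n,M_n$. We identify $N$ with
$F\times I$, so that $K=\partial F\times\{\frac12\}$. The knot $K$ cuts $\Sigma$
into punctured tori $R_0$ and $R_1$, both isotopic to $F$ as Seifert surfaces.
The 2-handle caps them off to the two tori $T_0$ and $T_1$ of $\partial M$.
Because $M$ is hyperbolic, it is irreducible, its boundary is incompressible,
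and every properly embedded incompressible annulus in it is $\partial$-parallel.

\begin{lemma}\label{annuli}
\textup{(a)} $R_0$ and $R_1$ are incompressible in $H$. Hence $F$ is
incompressible, and $K$ is a non-trivial knot of genus one.

\textup{(b)} Every properly embedded incompressible annulus $A\subset H$
disjoint from $K$ is parallel in $H$ to an annulus $A'\subset\Sigma$, which
either misses $K$ or has $K$ as its core.
\end{lemma}

\begin{proof}
An essential simple loop in $R_i$ is either parallel to $K$ or essential in
$T_i$. In the second case it is non-trivial in $\pi_1(M)$.

(a) It remains to see that $K$ bounds no disk in $H$. Such a disk and the core
of the 2-handle would form a sphere in $M$, crossed once by the cocore. This
sphere would separate $T_0$ from $T_1$, contradicting irreducibility.

(b) Suppose that some component of $\partial A$ is not parallel to $K$. Then $A$
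is incompressible in $M$, so it is parallel, through a solid torus $W$, to an
annulus $A'$ in one $T_i$. The 2-handle is connected, misses $A$, and meets both
$T_0$ and $T_1$, so it lies outside $W$. Hence $W\subset H$ and $A'$ misses $K$.

Otherwise $\partial A$ bounds an annulus $A'\subset\Sigma$ whose core is
parallel or equal to $K$. An incompressible surface cuts a handlebody into
handlebodies, so $A\cup A'$ bounds a solid torus $W\subset H$. By (a), $A'$
winds $k\ge1$ times around $W$. If $k\ge2$, attaching the 2-handle along $A'$
exhibits a punctured lens space in $M\subset S^3$, which is impossible. So
$k=1$, and $A$ is parallel to $A'$.
\end{proof}

To compare $F$ with other surfaces we use a theorem of Scharlemann and Thompson.

\begin{quoted}[\cite{ST}]
Any two minimal genus Seifert surfaces for a knot are joined by a finite
sequence of minimal genus Seifert surfaces in which consecutive terms have
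disjoint interiors.
\end{quoted}

For uniqueness it is therefore enough to show that a punctured torus $S$,
properly embedded in $H$ with $\partial S=K$, is parallel to $R_0$ or $R_1$.
Since $K$ is non-trivial, $S$ is incompressible. Since $H$ is a handlebody and
$S$ is not a disk, $S$ then has a $\partial$-compressing disk $\Delta$. This
disk meets $S$ in an essential arc, and meets $\Sigma$ in an arc $\omega$ lying
in $R_0$, say. The arc $\omega$ is essential in $R_0$; otherwise $\Delta$ and
the disk which $\omega$ cuts from $R_0$ would together compress $S$.

Let $W\subset H$ be the region bounded by $S\cup R_0$. The
$\partial$-compression turns $S$ into an annulus $A$, whose boundary consists of
two parallel non-separating loops in $R_0$. These loops bound exactly one
annulus $A'$ in $\Sigma$, namely $R_0$ cut along $\omega$, and the region
between $A$ and $A'$ is $W$ cut along $\Delta$. By Lemma~\ref{annuli}, $A$ is
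incompressible and this region is a product $A'\times I$. Since $\partial\Delta$
meets $K$ in just two points, regluing along $\Delta$ attaches a copy of
(band)$\times I$ along $(\text{two arcs of }\partial A')\times I$. So $W$ is a
product between $R_0$ and $S$. This proves:

\begin{proposition}\label{unique}
For every $n\ge1$, the free genus one surface $F_n$ is, up to isotopy, the only
minimal genus Seifert surface for $K_n$. \qed
\end{proposition}

\section{Hyperbolicity}

The same lemma on annuli disposes of essential tori.

\begin{proposition}\label{hyp}
For every $n\ge1$, the knot $K=K_n$ is hyperbolic.
\end{proposition}

\begin{proof}
If $K$ were fibered, then $F$ would be its fiber and $M$ would be
$T^2\times I$, contrary to Lemma~\ref{link}. So $K$ is not a torus knot. By
Thurston's hyperbolization theorem \cite{Th2}, it suffices to show that every
incompressible torus $T\subset S^3\setminus K$ bounds a regular neighborhood of
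$K$.

Isotope $T$ to meet $F$ transversely in as few loops as possible, with
$T\cap N=(T\cap F)\times I$. Both surfaces are incompressible, so these loops
are essential in both. There is at least one loop, since a handlebody contains
no incompressible torus. Thus $T\cap H$ is a non-empty union of incompressible
annuli. By Lemma~\ref{annuli}, each such annulus $A$ is parallel to an annulus
$A'\subset\Sigma$. Choose $A$ with $A'$ minimal under inclusion. Then $T$ misses
the interior of $A'$ and the interior of the region $W$ between $A$ and $A'$.

If $A'$ missed $K$, we could push $A$ across $W$ and then through $N$, removing
two loops from $T\cap F$. So $K$ is the core of $A'$. As $T$ misses the interior
of $A'$, we have $\partial A'=c\times\{0,1\}$, where $c$ is a loop of $T\cap F$
cutting off a collar $C$ of $\partial F$. Then $A\cup(c\times I)$ is a closed
surface, and so is all of $T$. It bounds $W\cup(C\times I)$, which is a regular
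neighborhood of $K$.
\end{proof}

It remains to tell the knots apart.

\begin{proposition}\label{distinct}
The knots $K_3,K_5,K_7,\dots$ are pairwise inequivalent.
\end{proposition}

\begin{proof}
Suppose that $K_m$ and $K_n$ are equivalent. By Proposition~\ref{unique} the
pairs $(H,K_m)$ and $(H,K_n)$ are homeomorphic, so $M_m\cong M_n$. By
Lemma~\ref{link}, this manifold has a connected double cover $E$ with two
boundary tori, which can be filled to give $L(8n,4n+1)$. As a cover of $M_m$,
the manifold $E$ is a genus three handlebody with 2-handles attached along the
lifts of $K_m$. Lemma~\ref{div} therefore gives $H_1(E;\Z/m)\cong(\Z/m)^3$. The
fillings impose two relations, and so leave a group of order at least $m$. That
group is $\Z/\gcd(m,8n)$, so $m$ divides $8n$. By symmetry $n$ divides $8m$. If
$m$ and $n$ are odd, it follows that $m=n$.
\end{proof}

The compact leaf of a depth one foliation of $X(K_n)$ has minimal genus
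\cite{Th1}, and so is isotopic to $F_n$ by Proposition~\ref{unique}.
Propositions~\ref{depth}, \ref{hyp} and~\ref{distinct} now give:

\begin{theorem}\label{main}
For every $n\ge2$, the knot $K_n$ is hyperbolic, it has a unique minimal genus
Seifert surface, which is free and of genus one, and $X(K_n)$ admits no depth
one foliation. Infinitely many of these knots are distinct.
\end{theorem}

\section{Concluding remarks}

Theorem~\ref{main} remains true if the foliation may have any number of Seifert
surfaces as its compact leaves. They all have genus one, and tautness makes
their transverse orientations agree. Cut along one of them to obtain $H$. By
\S3, each compact leaf is parallel to $R_0$ or to $R_1$, and not to both, since
$K$ is not fibered. Each of these two families of leaves is closed. Indeed, a
limit of compact leaves is a compact leaf $G$ \cite{Ha}. A nearby compact leaf
has only one boundary circle, so it meets a short transversal through
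$\partial G$ in $Q$ only once. It is therefore fixed by the holonomy of $G$, and
is parallel to $G$. Between the last leaf of the first family and the first leaf
of the second lies a copy of $(H,K)$ with no compact leaf in its interior, and
the argument of \S2 applies to this copy.

Every one of the knots $K_n$ is hyperbolic, whereas the Dehn surgery argument of
\cite{Br3} gives hyperbolicity only after an unspecified number of twists. On
the other hand, we have treated a single family, and say nothing new about the
families constructed there. As in \cite{Br3}, the exact depth of the examples is
left undetermined.

\begin{thebibliography}{CC3}

\bibitem[Al]{Al} I. Altman, \emph{The sutured Floer polytope and taut depth-one
foliations}, Algebr. Geom. Topol. \textbf{14} (2014), 1881--1923.

\bibitem[Br1]{Br1} M. Brittenham, \emph{Free genus one knots with large volume},
Pacific J. Math. \textbf{201} (2001), 61--82.

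\bibitem[Br2]{Br2} M. Brittenham, \emph{Free Seifert surfaces and disk
decompositions}, arXiv:math/9910066.

\bibitem[Br3]{Br3} M. Brittenham, \emph{Knots with unique minimal genus Seifert
surface and depth of knots}, arXiv:math/0209138.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, de Gruyter, 1985.

\bibitem[CC1]{CC1} J. Cantwell and L. Conlon, \emph{Depth of knots}, Topology
Appl. \textbf{42} (1991), 277--289.

\bibitem[CC2]{CC2} J. Cantwell and L. Conlon, \emph{Surgery and foliations of
knot complements}, J. Knot Theory Ramifications \textbf{2} (1993), 369--397.

\bibitem[CC3]{CC3} J. Cantwell and L. Conlon, \emph{Foliation cones}, Geom.
Topol. Monogr. \textbf{2} (1999), 35--86.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds.
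III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[Ha]{Ha} A. Haefliger, \emph{Vari\'et\'es feuillet\'ees}, Ann. Scuola
Norm. Sup. Pisa \textbf{16} (1962), 367--397.

\bibitem[Ko]{Ko} T. Kobayashi, \emph{Example of hyperbolic knot which do not
admit depth 1 foliation}, Kobe J. Math. \textbf{13} (1996), 209--221.

\bibitem[Me]{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating
knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem[ST]{ST} M. Scharlemann and A. Thompson, \emph{Finding disjoint Seifert
surfaces}, Bull. London Math. Soc. \textbf{20} (1988), 61--64.

\bibitem[Th1]{Th1} W. Thurston, \emph{A norm for the homology of 3-manifolds},
Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem[Th2]{Th2} W. Thurston, \emph{Three-dimensional manifolds, Kleinian
groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982),
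357--381.

\bibitem[VS]{VS} L. G. Valdez-S\'anchez, \emph{The Kakimizu complex for genus
one hyperbolic knots in the 3-sphere}, arXiv:2311.09421.

\end{thebibliography}

\end{document}
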